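# Tacnodes of curves on surfaces: the constant 2/9

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyaoka's inequality bounds the number of tacnodes of a curve $C$ on a surface by $\frac29C^2$, up to terms of lower order. We show that this constant is optimal. On abelian surfaces the bound holds without error term, and irreducible curves attain it for every self-intersection divisible by $18$. All examples come from nine translates of the Bolza curve that are pairwise tangent. They also give extremal curves on a K3 surface and exhibit an abelian surface as a compact ball quotient.

## 1 Introduction

A basic problem about algebraic curves is to determine how many singular points of a given type can occur in a given divisor class. For nodes in the plane the answer is classical. For other double points there is in general a gap between the upper bounds and the constructions, already in the leading term; see the survey [GS]. In this paper we consider tacnodes, the points where two smooth branches are simply tangent.

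Hirzebruch [H2] applied Miyaoka's inequality [M] to double covers, and Langer [L] extended the method to orbifolds. For a curve $C$ with simple singularities, the resulting bound on the number of tacnodes has leading term $\frac29C^2$. For arrangements of plane conics, Megyesi and Szabó [MS] proved that it is far from sharp. The search for plane curves attaining Hirzebruch's inequality is the subject of [DP]. To our knowledge, no surface was known on which the coefficient $\frac29$ is asymptotically correct.

We show that this coefficient cannot be lowered. The argument has two steps. The first is a computation with the $3$-torsion of the Jacobian of the Bolza curve $y^2=x^5-x$. It produces nine mutually tangent curves of genus two, see Theorem 2.3. In the second step we move this configuration along isogenies and quotient maps. This determines the maximal number of tacnodes on abelian surfaces for all self-intersections divisible by $18$, see Theorem 3.3. It also settles the leading term on a K3 surface and on infinitely many surfaces of general type, see Theorem 4.1 and Corollary 3.4. We do not determine the leading term for the projective plane itself.

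Pulling back a configuration along isogenies is an idea of Hirzebruch [H1], who used elliptic curves with quadruple points; see also [R]. Deraux [D] and Koziarz, Rito and Roulleau [KRR] obtained ball quotients from the Bolza Jacobian, using the elliptic curves fixed by reflections. Stover [S] constructed compact ball quotients birational to products of curves. The torsion points on the Bolza curve were determined by Boxall and Grant [BG]. What is new here is that suitable torsion points fill out a subgroup, and that the corresponding translates attain Miyaoka's bound.

### 1.1 Setting

We work over $\mathbb C$. Surfaces are smooth and projective, and curves are reduced. A *tacnode* is a singular point with local equation $y^2=x^4$. Equivalently, it has two smooth branches with intersection multiplicity two. We write $t(C)$ for the number of tacnodes of $C$.

We use Miyaoka's inequality in the following form [M, Corollary 1.3]. Let $Y$ be a surface with $K_Y$ nef that contains $t$ pairwise disjoint chains of three $(-2)$-curves. Each chain contributes $4-\frac14$, and
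$$\tfrac{45}{4}\,t\ \le\ 3c_2(Y)-K_Y^2\ =\ 36\chi(\mathcal O_Y)-4K_Y^2. \tag{1.1}$$

Now let $C\in|2L|$ be a nonempty curve on a surface $X$. Let $Y$ be the canonical resolution of the double cover branched along $C$. By [BHPV, V.22],
$$\begin{aligned}
\chi(\mathcal O_Y)&=2\chi(\mathcal O_X)+\tfrac12L\cdot(L+K_X)-\tfrac12\sum m_i(m_i-1),\\
K_Y^2&=2(K_X+L)^2-2\sum(m_i-1)^2 .
\end{aligned}\tag{1.2}$$
Here the $m_i\ge1$ are the integer parts of half the multiplicities of the branch curve at the points blown up. Over each tacnode, $Y$ contains exactly a chain of three $(-2)$-curves.

Suppose that all singularities of $C$ are simple and that $K_X+L$ is nef. Then all $m_i$ equal $1$ and $K_Y$ is nef. Substituting (1.2) into (1.1) gives
$$t(C)\ \le\ \tfrac29\,C^2+\tfrac4{45}\,C\cdot K_X+\tfrac8{45}\bigl(3c_2(X)-K_X^2\bigr). \tag{1.3}$$
For plane curves of even degree $d\ge6$ this is Hirzebruch's bound $\frac29d^2-\frac4{15}d$. The table lists the curves that we construct. In every row $t=\frac29C^2$.

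| surface | curve | $C^2$ | tacnodes |
|---|---|---|---|
| Bolza Jacobian | nine curves of genus $2$ | $162$ | $36$ |
| abelian surface $A_n$, $n\ge1$ | irreducible, genus $n+1$ | $18n$ | $4n$ |
| one Kummer K3 surface | irreducible, $n$ even, $3\nmid n$ | $9n^4$ | $2n^4$ |

## 2 Bolza

Let $B$ be the curve of genus two
$$y^2=f(u,v)=uv(u^4-v^4)$$
in the weighted plane $\mathbb P(1,1,3)$. We denote its hyperelliptic involution by $\iota$ and its Jacobian by $J=\operatorname{Pic}^0(B)$.

### 2.1 The torsion picture

A matrix $M\in\mathrm{SL}_2(\mathbb C)$ with $f\circ M=f$ acts on $B$ by $(u,v,y)\mapsto(M(u,v),y)$. This action commutes with $\iota$, and the matrix $-1$ acts as $\iota$.

The holomorphic differentials on $B$ are the forms $\ell(u,v)\,(u\,dv-v\,du)/y$ with $\ell$ linear. Hence the induced automorphism of $J$ acts on the tangent space $H^0(K_B)^*=\mathbb C^2$ by the matrix $M$ itself. An endomorphism of $J$ is determined by its derivative. So every relation with integer coefficients among such matrices also holds in $\operatorname{End}(J)$.

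We use the quaternion units
$$\mathbf i=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
\mathbf j=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathbf k=\mathbf i\mathbf j=\begin{pmatrix}0&i\\i&0\end{pmatrix},$$
which preserve $f$, and the matrix
$$g=\tfrac12(-1+\mathbf i+\mathbf j+\mathbf k).$$
It has determinant $1$ and trace $-1$, so $1+g+g^2=0$. With $c=(-1+i)/2$ it sends $(u,v)$ to $(u',v')=(c(u-iv),\,c(u+iv))$. We have
$$u'v'=c^2(u^2+v^2),\qquad u'^2-v'^2=-4ic^2uv,\qquad u'^2+v'^2=2c^2(u^2-v^2).$$
Since $c^6=i/8$, the product of these three expressions is $f$. Thus $g$ acts on $B$ as well.

**Proposition 2.1.** *There is a subgroup $H\cong(\mathbb Z/3)^2$ of $J$ such that every nonzero $h\in H$ has the form*
$$h=[p_h-\iota p_h]=[2p_h-K_B]$$
*for a point $p_h\in B$ that is not a Weierstrass point.*

*Proof.* The eigenlines of $g$ are given by $x^2+(i-1)x+i=0$, where $x=u/v$. None of $0,\infty,\pm1,\pm i$ solves this equation, so $f$ does not vanish on an eigenline. Let $p\in B$ lie over one of them. Then $p\neq\iota p$. The eigenvalue is a cube root of unity and $y$ has weight three, so $g$ fixes $p$.

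Put $a=[p-\iota p]$. Then $a\ne0$ because $B$ is not rational, and $ga=a$. It follows that
$$3a=(1+g+g^2)a=0,\qquad(\mathbf i+\mathbf j+\mathbf k)a=(2g+1)a=3a=0.$$
Applying $\mathbf i$ to the second relation gives $-a+\mathbf ka-\mathbf ja=0$. With $b=\mathbf ja$ we obtain
$$\mathbf ka=a+b,\qquad\mathbf ia=-\mathbf ja-\mathbf ka=-a-2b=b-a.$$
The orbit of $a$ under $Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ is therefore
$$\{\pm a,\ \pm b,\ \pm(a+b),\ \pm(a-b)\}.$$
All these elements are nonzero, since they are images of $a$ under automorphisms. Hence $a$ and $b$ generate a group $H\cong(\mathbb Z/3)^2$, and the orbit is $H\setminus\{0\}$. For $h=qa$ with $q\in Q$ we take $p_h=qp$. $\square$

### 2.2 The tangency picture

We view $B$ as the curve of effective classes in $P=\operatorname{Pic}^1(B)$. This is an abelian surface once an origin is chosen, and $B^2=2$. For $h\in H$ we put $B_h=B+h$.

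**Proposition 2.2.** *For nonzero $h\in H$, the curves $B$ and $B_h$ meet only at $p_h$, with intersection multiplicity two. The eight points $p_h$ are distinct.*

*Proof.* A common point is given by $q,r\in B$ with $q-r\sim2p_h-K_B$. Since $K_B\sim r+\iota r$, this is equivalent to
$$q+\iota r\sim2p_h.$$
The point $p_h$ is not a Weierstrass point, so the linear system $|2p_h|$ consists of a single divisor. Hence the only solution is $q=\iota r=p_h$.

In particular $B\ne B_h$. The two curves have intersection number $B^2=2$, and all of it is concentrated at $p_h$. Finally, $p_h$ determines $h=[2p_h-K_B]$. $\square$

The group $H$ permutes the nine curves $B_h$ transitively, so Proposition 2.2 applies to each of them in place of $B$. Any two are simply tangent at one point, and no three have a point in common. We summarize this as follows.

**Theorem 2.3.** *The curve $\Gamma=\bigcup_{h\in H}B_h$ has self-intersection $9^2\cdot2=162$. Its singular points are exactly $\binom92=36$ tacnodes.*

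**Example 2.4.** We may take $p$ over $x=\frac12(1-i)(1+\sqrt3)$. Its orbit under $Q$ lies over $\pm x$ and $\pm1/x$. So the other eight translates touch the curve $y^2=x^5-x$ at the eight points where
$$x^4+2i\sqrt3\,x^2+1=0.$$

## 3 Abelian surfaces

### 3.1 The upper bound

On an abelian surface, the hypotheses made for (1.3) can be dropped.

**Proposition 3.1.** *Every curve $C$ on an abelian surface $A$ satisfies $t(C)\le\frac29C^2$.*

*Proof.* Pulling back by multiplication by $2$ multiplies both $t(C)$ and $C^2$ by $16$. It multiplies the algebraic equivalence class of $C$ by $4$. Since $\operatorname{Pic}^0(A)$ is divisible, we may therefore assume $C\in|2L|$.

Let $Y$ be the canonical resolution of the double cover. By (1.2),
$$36\chi(\mathcal O_Y)-4K_Y^2=10L^2-\sum(m_i-1)(10m_i+8)\ \le\ \tfrac52\,C^2.$$
The surface $Y$ is generically finite over $A$, so it has nonnegative Kodaira dimension. Its minimal model $Y_0$ thus has nef canonical class.

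An abelian surface contains no rational curves. Hence every curve contracted by $Y\to Y_0$ lies over a point of $A$. The fibres over the tacnodes contain no $(-1)$-curves, and they are disjoint from all other fibres. They therefore survive in $Y_0$ as disjoint chains of three $(-2)$-curves.

Passing to $Y_0$ preserves $\chi$ and does not decrease $K^2$. Now (1.1) gives $\frac{45}4t(C)\le\frac52C^2$. $\square$

The curve $\Gamma$ attains this bound.

**Remark 3.2.** Suppose that $k$ translates of a smooth curve of genus two in its Jacobian are pairwise tangent, with no three through a point. Proposition 3.1 gives $\binom k2\le\frac49k^2$, that is, $k\le9$. So the configuration of Theorem 2.3 is as large as possible.

### 3.2 The extremal curves

Let $A=P/H$, and let $C_1\subset A$ be the image of $\Gamma$. The quotient map is étale of degree nine, and $\Gamma$ is the full preimage of $C_1$. Hence $C_1^2=18$, and the singularities of $C_1$ are exactly four tacnodes. The group $H$ permutes the components of $\Gamma$ simply transitively, so $C_1$ is irreducible with normalization $B$.

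Write $A=\mathbb C^2/\Lambda$. The image $\Lambda_B$ of $H_1(B,\mathbb Z)=H_1(P,\mathbb Z)$ in $\Lambda$ has quotient $H\cong(\mathbb Z/3)^2$. We can therefore choose a basis of $\Lambda$ with
$$\Lambda_B=\langle e_1,e_2,3e_3,3e_4\rangle.$$
For $n\ge1$ put $\Lambda_n=\langle ne_1,e_2,e_3,e_4\rangle$ and $A_n=\mathbb C^2/\Lambda_n$. Let $C_n$ be the preimage of $C_1$ under the isogeny $A_n\to A$, which has degree $n$.

Then $C_n^2=18n$, and the singularities of $C_n$ are exactly $4n$ tacnodes. Its normalization is the induced étale cover of $B$. This cover is connected because $\Lambda_B+\Lambda_n=\Lambda$, and so it has genus $n+1$. Together with Proposition 3.1, this proves our main result.

**Theorem 3.3.** *A curve $C$ on an abelian surface has at most $\frac29C^2$ tacnodes. For every $n\ge1$, equality is attained by an irreducible curve with $C^2=18n$ whose only singularities are $4n$ tacnodes. In particular, the coefficient $\frac29$ in (1.3) cannot be replaced by a smaller number.*

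The same curves determine the leading term on other surfaces.

**Corollary 3.4.** *Let $X$ be a surface with a generically finite morphism $\pi:X\to A$. Then $X$ contains curves $C$ with arbitrarily large $C^2$ whose only singularities are $\frac29C^2$ tacnodes.*

*Proof.* Let $Z$ be a general translate of the preimage of $C_1$ under multiplication by $n$. Its tacnodes lie in the open set over which $\pi$ is finite and étale. By Kleiman's transversality theorem [K], the scheme-theoretic preimage of its smooth locus is smooth of dimension one. Hence $C=\pi^*Z$ has exactly $4n^4\deg\pi$ singular points, all of them tacnodes, and $C^2=18n^4\deg\pi$. $\square$

If $K_X$ is nef and $n$ is even, then (1.3) applies to these curves, and its lower order terms are $O(n^2)$. This covers, for instance, all double covers of $A$ branched along smooth ample curves, which are surfaces of general type.

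### 3.3 The ball quotient

Equality in Theorem 3.3 has a geometric explanation. We use the following theorem of Kobayashi, Nakamura and Sakai [KNS]. Let $(X,\Delta)$ be a projective orbifold surface, where $\Delta$ records the branching along curves. If $K_X+\Delta$ is ample and $(K_X+\Delta)^2=3e_{\rm orb}(X,\Delta)$, then the orbifold is the quotient of the complex $2$-ball by a cocompact lattice.

The pair $(A,\frac12C_1)$ is an orbifold. Indeed, the map
$$(s,r)\mapsto(x,y)=\bigl(s^2+r^2,\ (s^2-r^2)^2\bigr)$$
is the quotient by a dihedral group of order eight. It is branched with order two along the tacnode $y(y-x^2)=0$.

The smooth locus of $C_1$ is a curve of genus two with eight punctures, so it has Euler number $-10$. Hence $e(C_1)=-6$ and $e(A\setminus C_1)=6$. We find
$$e_{\rm orb}=6-\tfrac{10}2+\tfrac48=\tfrac32,\qquad\bigl(K_A+\tfrac12C_1\bigr)^2=\tfrac92.$$
The curve $C_1$ is ample, being an effective divisor of positive square on an abelian surface. The equality passes to étale covers, and we conclude the following.

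**Theorem 3.5.** *The orbifolds $(A_n,\frac12C_n)$ and $(P,\frac12\Gamma)$ are compact ball quotients. In particular, the Jacobian of the Bolza curve is isomorphic to the quotient of the complex $2$-ball by a cocompact lattice.*

## 4 Kummer

The involution $D\mapsto K_B-D$ of $P$ sends $B_h$ to $B_{-h}$ and has sixteen fixed points. Six of them lie on $B$, namely the Weierstrass points. A fixed point on $B_h$ with $h\ne0$ also lies on $B_{-h}$, so each of the four pairs $\pm h$ accounts for at most one more. Hence some fixed point does not lie on $\Gamma$.

We take this point as the origin of $P$, and its image as the origin of $A$. Then $C_1$ is invariant under $-1$ and does not contain $0$. Let $X$ be the minimal resolution of $A/{\pm1}$, which is a K3 surface.

Let $n$ be even and prime to $3$, and let $Z_n\subset A$ be the preimage of $C_1$ under multiplication by $n$. It is irreducible, because $\Lambda_B+n\Lambda=\Lambda$. It is symmetric, and it contains no $2$-torsion point because $0\notin C_1$. So $-1$ acts freely near $Z_n$. Its image $D_n\subset X$ is an irreducible curve with $D_n^2=9n^4$, whose singularities are exactly $2n^4$ tacnodes.

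The divisors $D_n$ and $(n/2)^2D_2$ have numerically equivalent pullbacks to the blow-up of $A$ at its $2$-torsion points. They are therefore numerically equivalent on $X$, and hence linearly equivalent, since $X$ is a K3 surface. If $4\mid n$, the class of $D_n$ is thus divisible by two. It is also nef, so (1.3) applies with $K_X=0$ and $c_2(X)=24$. The following statement collects these observations.

**Theorem 4.1.** *Let $4\mid n$ and $3\nmid n$. On the K3 surface $X$, every curve with simple singularities in $|D_n|$ has at most $2n^4+12$ tacnodes. The irreducible curve $D_n$ has $2n^4=\frac29D_n^2$ tacnodes and no other singularities.*

**Remark 4.2.** To transport these curves to $\mathbb P^2$ in the same way, one would need a symmetry group whose quotient is dominated by the plane. The symmetries used above act with determinant one on the tangent space, so they preserve the holomorphic $2$-form, and their quotients are not unirational. Whether plane curves of degree $d$ can have $(\frac29-o(1))d^2$ tacnodes remains open. By Theorem 3.3, a negative answer cannot come from an inequality of the form (1.3) that holds on all surfaces.
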